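\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\Mat{\operatorname{Mat}}
\def\dist{\operatorname{dist}}
\def\ad{\operatorname{ad}}

\begin{document}

\title{The Homomorphism Problem for\\ Maximally Almost Periodic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all bounded homomorphisms $\vp:L^1(F)\to M(G)$ when $F$ is any locally compact group and $G$ is maximally almost periodic, in particular when $G$ is compact. No condition is placed on the norm of $\vp$. Every such homomorphism is a direct summand of a finite sum of homomorphisms induced from matrix-valued versions of Greenleaf's contractive ones. The proof rests on a structure theorem for arbitrary, not necessarily central, idempotent measures on compact groups. We also show that the description is false for every non-compact connected semisimple Lie group, for the $ax+b$ group, and for a nilpotent group with small invariant neighbourhoods.

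\smallskip
\noindent{\em Primary MSC codes:} 43A10, 43A20, 43A22, 43A77
\end{abstract}

\section{Introduction}

In this paper $F$ and $G$ stand for locally compact groups, $L^1(F)$ for the group algebra of $F$, and $M(G)$ for the measure algebra of $G$. The group $G$ is \emph{maximally almost periodic} (MAP) if it admits a continuous injective homomorphism into a compact group. All compact groups, all abelian groups and all residually finite discrete groups are MAP.

The homomorphism problem is to describe the bounded homomorphisms $\vp:L^1(F)\to M(G)$. Cohen solved it for abelian groups in 1960. He determined the idempotent measures \cite{Coh1}, and deduced that homomorphisms are dual to piecewise affine maps \cite{Coh2}. For non-abelian groups, the published descriptions that we know of place a metric or an order condition on $\vp$. Greenleaf \cite{Gre}, extending work of Glicksberg \cite{Gli}, described the contractive homomorphisms, and Stokke \cite{Sto} factored them into basic ones. Kalton and Wood \cite{KW} studied homomorphisms of small norm. Kroeker, Stephens, Stokke and Yee \cite{KSSY} described the norm-multiplicative homomorphisms, which include the positive ones and, in the absence of weights, are again contractive. (The dual problem for Fourier algebras, treated in \cite{Hos,IS}, is a different question once the groups are non-abelian.)

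One obstacle is visible when $F$ is trivial, for $\vp$ is then just an idempotent measure. Idempotents of norm one are known \cite{Gre}, and Rider \cite{Rid} determined the central idempotents on connected compact groups. But if $p$ is a non-central idempotent, then $p+p*\eta*(\delta_e-p)$ is an idempotent for \emph{every} measure $\eta$. Any description of homomorphisms must therefore allow arbitrary measures as coefficients. The question is whether, apart from such constant coefficients, homomorphisms still come from group homomorphisms.

We show that they do when $G$ is MAP and $F$ is arbitrary. The bounded homomorphisms are exactly the maps
\[
\vp(f)=a*\psi(f)*b \qquad (f\in L^1(F)),
\]
where $\psi$ is a \emph{standard} homomorphism into a matrix algebra over $M(G)$, and $a$ is a row and $b$ a column of measures such that $a*b*a=a$ and $b*a$ commutes with the range of $\psi$. A standard homomorphism is built from finitely many continuous homomorphisms $F_0\to H/K$. Here $F_0$ is an open subgroup of finite index in $F$, $H$ is a closed subgroup of $U(d)\times G$, and $K$ is a compact normal subgroup of $H$. A single such homomorphism, with $d=1$ and $F_0=F$, gives a contractive homomorphism in the form found in \cite{Sto,KSSY}.

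In Section 2 we prove that an idempotent measure on a compact group lies in the ideal generated by the group algebras of those closed subgroups whose Haar measures it meets, up to translation. Characters are not available here, so we use concentration functions and approximate subgroups in their place. We work modulo L-ideals, as in Taylor's theory of commutative measure algebras \cite{Tay}. Additive combinatorics was brought to bear on Cohen's idempotent theorem by Green and Sanders \cite{GS}, though our argument differs from theirs.

In Section 3 we introduce the standard homomorphisms and give a criterion for being a direct summand of one. We show that this property descends along continuous injections of groups. Section 4 contains the main theorem, Theorem \ref{main}. One consequence is a Beurling--Helson theorem for measures on MAP groups.

In Section 5 we show that no such theorem holds for general $G$. Although the $ax+b$ group has no non-trivial compact subgroup, its group algebra contains an isomorphic copy of $L^1(\T)$. The description therefore fails for this group, and by descent for every non-compact connected semisimple Lie group.

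\subsection*{Preliminary results and notation}

From now on convolution is written as juxtaposition. The identity of every group is $e$, and $m_K$ is the normalized Haar measure of a compact group $K$. Integrals of measure-valued functions are weak$^*$ integrals. The norm of a matrix over $M(G)$ is the sum of the norms of its entries, and scalars are identified with multiples of $\delta_e$.

A \emph{representation} of $F$ in $\Mat_n(M(G))$ is a bounded weak$^*$-continuous map $\pi$ with $\pi(xy)=\pi(x)\pi(y)$. The idempotent $\pi(e)$ need not be the identity. The \emph{integrated form} $f\mapsto\int f(x)\pi(x)\,dx$ is a bounded homomorphism on $L^1(F)$. Conversely, every bounded homomorphism $\vp:L^1(F)\to M(G)$ is the integrated form of a representation. Indeed, $\vp$ has a strict-to-weak$^*$ continuous extension to $M(F)$, and one takes $\pi(x)=\vp(\delta_x)$; see \cite{Gre} and \cite[Remark 4.1]{KSSY}.

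We use two facts about an idempotent $p$ in a Banach algebra $\mathcal A$. If $p\ne0$, then $\|p\|\ge1$. If $p$ lies in the closure of a two-sided ideal $J$, then $p\in J$, because $pjp$ is invertible in $p\mathcal Ap$ when $j\in J$ is close to $p$.

Suppose that $G\to\Gamma$ is a continuous injective homomorphism of locally compact groups. We identify $M(G)$ isometrically with the algebra of measures on $\Gamma$ that are carried by $\sigma$-compact subsets of $G$. For $\nu\in M(\Gamma)$, let $P(\nu)$ be the restriction of $\nu$ to a $\sigma$-compact subset of $G$ of largest possible $|\nu|$-measure. Then $P$ is a contractive linear projection onto $M(G)$, and $P(\nu)=0$ exactly when $|\nu|(S)=0$ for every compact subset $S$ of $G$.

\begin{lem}\label{P}
\textup{(i)} $P(\alpha\nu\beta)=\alpha P(\nu)\beta$ for $\alpha,\beta\in M(G)$ and $\nu\in M(\Gamma)$.

\noindent\textup{(ii)} Let $\alpha,\beta\in M(\Gamma)$, and let $c$ run through representatives of the cosets $Gc$. Then
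\[
\sum_c\|P(\alpha\delta_{c^{-1}})\|\le\|\alpha\|,\qquad \sum_c\|P(\delta_c\beta)\|\le\|\beta\|,\qquad
P(\alpha\beta)=\sum_cP(\alpha\delta_{c^{-1}})P(\delta_c\beta).
\]
\end{lem}

\begin{proof}
For $\alpha,\beta\in M(\Gamma)$ and compact $S\subseteq G$,
\begin{equation}\label{conv}
|\alpha\beta|(S)\le\int|\beta|(g^{-1}S)\,d|\alpha|(g)=\int|\alpha|(Sg^{-1})\,d|\beta|(g).
\end{equation}
Hence $\ker P$ is an $M(G)$-bimodule, which gives (i).

The measures $\delta_{c^{-1}}P(\delta_c\beta)$ are restrictions of $\beta$ to disjoint sets, and the measures $P(\alpha\delta_{c^{-1}})\delta_c$ are restrictions of $\alpha$ to disjoint sets. This gives the two estimates. The remainder $\beta'=\beta-\sum_c\delta_{c^{-1}}P(\delta_c\beta)$ satisfies $|\beta'|(gS)=0$ for all $g\in\Gamma$ and all compact $S\subseteq G$. So $P(\alpha\beta')=0$ by (\ref{conv}), and the formula follows from (i).
\end{proof}

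Now let $\Gamma$ be compact. A closed subspace $I$ of $M(\Gamma)$ is \emph{solid} if it contains every measure that is absolutely continuous with respect to one of its members. Equivalently, $I$ is stable under pointwise multiplication by $C(\Gamma)$. Every measure is then the sum of an element of $I$ and a measure singular to $I$, and the norm of the latter is the quotient norm.

An \emph{L-ideal} is a solid closed two-sided ideal. The closed ideal generated by a family of solid subspaces is an L-ideal. To see this, note that for $u\in C(\Gamma)$ the Stone--Weierstrass theorem makes $u\cdot(\alpha\nu\beta)$ a norm limit of sums of measures $(u_1\cdot\alpha)(u_2\cdot\nu)(u_3\cdot\beta)$. Product measures are always Radon products.

\section{Idempotents in $M(\Gamma)$}

In this section $\Gamma$ is a compact group. We begin by showing that, for a part of any idempotent, any two of the three variables $x$, $y$, $xy$ are close to being independent.

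\begin{lem}\label{chunk}
Let $I$ be an L-ideal, and let $\iota\neq0$ be a measure singular to $I$ with $\iota^2-\iota\in I$. Put $\mu=|\iota|$. Then there are positive measures $\nu$ on $\Gamma$ and $Q$ on $\Gamma^2$, with $0\ne Q\le\mu\otimes\mu$, such that the images of $Q$ under
\[
(x,y)\mapsto(x,xy)\qquad\text{and}\qquad(x,y)\mapsto(xy,y)
\]
are dominated by $\mu\otimes\nu$ and $\nu\otimes\mu$ respectively.
\end{lem}

\begin{proof}
Put $C=\|\iota\|$. Since $\iota+I$ is a non-zero idempotent of norm $C$, we have $C\ge1$. Fix an open conjugation-invariant neighbourhood $U$ of $e$, and for $t>0$ let
\[
B_t=\{\eta\in M(\Gamma):|\eta|(zU)\le t\text{ for all }z\in\Gamma\},\qquad D(t)=\dist(\iota,B_t+I).
\]
Because $Ug=gU$ for all $g$, both $\alpha B_t$ and $B_t\alpha$ are contained in $B_{\|\alpha\|t}$ for non-zero $\alpha\in M(\Gamma)$. The function $D$ is non-increasing and $D(C)=0$. Also $D(t)\ge1/2$ for small $t$, since finitely many translates of $U$ cover $\Gamma$. So we can fix $t$ with
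\[
D(t)\ge 1/2>D(2t).
\]

Suppose that $D(s)<\ve\le1$. Choose $\eta'\in B_s$ and $j\in I$ with $\|\iota-\eta'-j\|<\ve$. As $\mu\perp j$, we have $(\mu-|\eta'|)_+\le|\iota-\eta'-j|$. Let $\eta$ be the measure with the same phase as $\iota$ and with $|\eta|=\mu\wedge|\eta'|$. Then
\begin{equation}\label{piece}
\eta\in B_s,\qquad|\eta|\le\mu,\qquad\|\iota-\eta\|<\ve .
\end{equation}
With $\zeta=\iota-\eta$, we have $\iota\equiv\iota^2=\eta\iota+\zeta\eta+\zeta^2$ modulo $I$, and $\eta\iota+\zeta\eta\in B_{(C+1)s}$. Therefore $D((C+1)s)<\ve^2$.

Iterating this from $s=2t$, we find a constant $R$, \emph{depending only on $C$}, with $D(Rt)<1/(8C)$. Take $\eta$ as in (\ref{piece}) for $s=Rt$ and $\ve=1/(8C)$. Then $\|\iota^2-\eta^2\|\le1/4$, so
\begin{equation}\label{far}
\dist(\eta^2,B_t+I)\ge1/4 .
\end{equation}

Choose points $z_1,z_2,\dots$, for as long as this is possible, so that each set $Z_j=z_jU\setminus\bigcup_{i<j}z_iU$ has $|\eta|^2$-measure greater than $t$. Here $|\eta|^2$ is the convolution square of $|\eta|$. The process stops after at most $C^2/t$ steps, and the restriction of $\eta^2$ to the complement of $\bigcup_jZ_j$ is then in $B_t$. By (\ref{far}), $|\eta|^2(\bigcup_jZ_j)\ge1/4$. Define measures on $\Gamma^3$ and $\Gamma$ by
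\[
Q_U=\sum_j\Big((|\eta|\otimes|\eta|)\big|_{\{(x,y):\,xy\in Z_j\}}\Big)\otimes\delta_{z_j},\qquad \nu_U=Rt\sum_j\delta_{z_j}.
\]
Then $\|Q_U\|\ge1/4$ and $\|\nu_U\|\le RC^2$. The measure $Q_U$ is carried by $\{(x,y,z):xy\in zU\}$, and its $(x,y)$-marginal is at most $\mu\otimes\mu$. Since
\[
|\eta|(x^{-1}z_jU)\le Rt\qquad\text{and}\qquad|\eta|(z_jUy^{-1})=|\eta|(z_jy^{-1}U)\le Rt,
\]
its $(x,z)$-marginal is at most $\mu\otimes\nu_U$, and its $(z,y)$-marginal is at most $\nu_U\otimes\mu$.

Let $U$ shrink to $e$, and take a weak$^*$ cluster point $(\tilde Q,\nu)$ of $(Q_U,\nu_U)$. All the inequalities persist, and $\tilde Q$ is carried by $\{xy=z\}$. Its $(x,y)$-marginal is the required measure $Q$.
\end{proof}

Write $S\prec S'$ when $S$ is covered by finitely many left translates of $S'$. An \emph{approximate subgroup} is a compact symmetric set $A\subseteq\Gamma$ with $e\in A$ and $A^2\prec A$; then $A^k\prec A$ for all $k$. Put
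\[
N(A)=\{c\in\Gamma:A\prec cAc^{-1}\}.
\]
The topology in the next lemma is essentially that of Machado's closed-approximate-subgroup theorem \cite{Mac}, and the arguments with maximal disjoint families are Ruzsa's covering argument.

\begin{lem}\label{comm}
Let $A$ be an approximate subgroup and let $N=N(A)$.
\begin{itemize}
\item[\textup{(i)}] $N$ is a subgroup containing $A$. It has a locally compact group topology, finer than its relative topology, in which $A$ is compact and has positive Haar measure.
\item[\textup{(ii)}] The projection $P:M(\Gamma)\to M(N)$ satisfies $P(\alpha f\beta)=P(\alpha)fP(\beta)$ for all $f\in L^1(N)$ and $\alpha,\beta\in M(\Gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Clearly $N$ is closed under products. It contains $A$, since $c^{-1}Ac\subseteq A^3\prec A$ for $c\in A$.

Let $c\in N$ and $A'=cAc^{-1}$. To see that $c^{-1}\in N$, we must show that $A'\prec A$. Take finite sets $X,Y$ with $A'^2\subseteq XA'$ and $A\subseteq YA'$. By symmetry $A\subseteq A'Y^{-1}$, so $A'A\subseteq XA'Y^{-1}$. Suppose that $x_1,\dots,x_n\in A'$ and that the sets $x_jA$ are disjoint. For a small invariant open neighbourhood $U$ of $e$, the sets $x_jAU$ are still disjoint, and they lie in $XA'UY^{-1}$. As $A'U$ is conjugate to $AU$, comparing Haar measures in $\Gamma$ gives $n\le|X||Y|$. For a maximal such family, $A'\subseteq\bigcup_jx_jA^2\prec A$. Thus $N$ is a group.

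Next we observe that
\begin{equation}\label{local}
\text{if }S\prec A,\text{ then }S\cap U\subseteq A^2\text{ for some neighbourhood $U$ of $e$ in }\Gamma.
\end{equation}
Indeed, cover $S$ by finitely many sets $xA$, and let $U$ be the complement of the union of those that miss $e$. The others lie in $A^2$.

Applying (\ref{local}) to $A^4$, and to $cA^2c^{-1}$ for $c\in N$, shows that the sets $U\cap A^2$ form a base at $e$ for a group topology on $N$. For $s\in A^2$ and small $U$, we have $A^2\cap sU\subseteq s(A^4\cap U)\subseteq s(A^2\cap U)$. So the new topology agrees with the old one on $A^2$, which is therefore a compact neighbourhood of $e$ in $N$. Since $A^2\prec A$, the set $A$ has positive Haar measure, and every compact subset $S$ of $N$ satisfies $S\prec A$.

\smallskip\noindent
(ii) We \emph{claim} that $P(\delta_gf\delta_c)=0$ unless $g,c\in N$. If this measure is not zero, there are compact subsets $S,S_0$ of $N$ such that $S_0$ has positive Haar measure and $S_0\subseteq g^{-1}Sc^{-1}$. By the Steinhaus--Weil theorem, $S_0^{-1}S_0$ is a neighbourhood of $e$ in $N$. Hence
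\[
A\prec S_0^{-1}S_0\subseteq cS^{-1}Sc^{-1}\prec cAc^{-1}.
\]
So $c\in N$, and then $g\in Sc^{-1}S_0^{-1}\subseteq N$. This proves the claim. Two applications of Lemma \ref{P}(ii) give
\[
P(\alpha f\beta)=\sum_{c,c'}P(\alpha\delta_{c^{-1}})P(\delta_cf\delta_{c'^{-1}})P(\delta_{c'}\beta),
\]
and by the claim only the term $c=c'=e$ survives.
\end{proof}

The following lemma is a qualitative relative of the Balog--Szemer\'edi--Gowers theorem (see \cite{Tao}) and of Weil's converse to Haar's theorem.

\begin{lem}\label{haar}
Let $\mu,\nu,Q$ satisfy the conclusion of Lemma \ref{chunk}. Then there are an approximate subgroup $A$, a point $y\in\Gamma$ and a non-zero $f\in L^1(N(A))^+$ with $f\delta_y\le\mu$.
\end{lem}

\begin{proof}
We have $L^1(\mu\otimes\mu)=L^1(\mu;L^1(\mu))$, and similarly for $\mu\otimes\nu$. So we can write $Q$ and its image under $(x,y)\mapsto(x,xy)$ as
\[
\int\delta_x\otimes\beta_x\,d\mu(x)\qquad\text{and}\qquad\int\delta_x\otimes\gamma_x\,d\mu(x),
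\]
where $0\le\beta_x\le\mu$, and the maps $x\mapsto\beta_x$ and $x\mapsto\gamma_x$ are Bochner integrable. By Lusin's theorem there is a non-empty compact set $X_0$, equal to the support of $\mu|_{X_0}$, on which both maps are norm-continuous and $\beta_x\ne0$. For each $u\in C(\Gamma)$, the equality $\langle\delta_x\beta_x,u\rangle=\langle\gamma_x,u\rangle$ holds almost everywhere, and both sides are continuous on $X_0$. Hence $\delta_x\beta_x=\gamma_x$ for every $x\in X_0$.

Fix $x_0\in X_0$, and put $\beta=\beta_{x_0}$ and $w=\|\beta\|$. Let $X$ be a compact neighbourhood of $x_0$ in $X_0$ on which $\beta_x$ and $\gamma_x$ stay within $w/20$ of their values at $x_0$. Then $\mu(X)>0$, and $\|\delta_x\beta-\gamma_{x_0}\|\le w/10$ for $x\in X$. With $A=X^{-1}X$, it follows that
\begin{equation}\label{almost}
\|\delta_g\beta-\beta\|\le w/5\quad(g\in A),\qquad\|\delta_g\beta-\beta\|\le2w/5\quad(g\in A^2).
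\end{equation}

The function $h(y)=\nu(Xy)$ is upper semicontinuous. The Borel set $\{(z,y):z\in Xy,\ h(y)=0\}$ is $\nu\otimes\mu$-null, so the second domination in Lemma \ref{chunk} gives $Q(X\times\{h=0\})=0$. Thus $\beta_x(\{h=0\})=0$ for some $x\in X$, and so $\beta(\{h=0\})\le w/20$. Choose $\ve>0$ such that $Y=\{h\ge\ve\}$ has $\beta(Y)\ge9w/10$.

For $g\in A^2$, (\ref{almost}) gives
\[
\int\nu(Xg^{-1}y)\,d\beta(y)\ge\ve\beta(gY)\ge\ve w/2 .
\]
So a disjoint family of sets $Xg_j^{-1}$ with $g_j\in A^2$ has at most $2\|\nu\|/\ve$ members. For a maximal family, $A^2\subseteq\bigcup_jg_jA$. Hence $A$ is an approximate subgroup.

Likewise, a disjoint family of sets $Xy_j$ with $y_j\in Y$ has at most $\|\nu\|/\ve$ members, and for a maximal one $Y\subseteq\bigcup_jAy_j$. Therefore $\beta|_Y=\sum_j\beta_j\delta_{y_j}$, a finite sum in which each $\beta_j$ is a positive measure carried by $A$.

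Let $\omega$ be the Haar measure of $N(A)$, restricted to $A$ and normalized. By (\ref{almost}),
\[
\Big\|\sum_j\omega\beta_j\delta_{y_j}-\beta\Big\|\le\frac w{10}+\frac w5<\|\beta\| .
\]
So $\beta$ is not singular to $\omega\beta_j\delta_{y_j}$ for some $j$. Since $\omega\beta_j\in L^1(N(A))$ and $\beta\le\mu$, the lemma follows.
\end{proof}

To pass from $N(A)$ to a compact subgroup, we use a theorem of Robertson and Wilcox \cite{RW}: \emph{a locally compact MAP group has a normal vector subgroup whose centralizer has finite index, and this vector subgroup is non-trivial whenever the identity component of the group is not compact.}

\begin{lem}\label{vector}
Let $N$ be a locally compact MAP group. If $\Mat_k(L^1(N))$ contains a non-zero idempotent for some $k$, then $N$ has a compact open subgroup.
\end{lem}

\begin{proof}
By van Dantzig's theorem, it is enough to show that the identity component is compact. If it is not, then $N$ has an open subgroup $N_1$, of finite index $r$, whose centre contains a vector subgroup $V\ne\{e\}$. Let $P$ be the projection onto $M(N_1)$. By Lemma \ref{P}(ii), the map $f\mapsto(P(\delta_cf\delta_{c'^{-1}}))_{c,c'}$ is an injective homomorphism of $L^1(N)$ into $\Mat_r(L^1(N_1))$. So we may assume that $V$ is central in $N$.

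For $f\in L^1(N)$ and $\xi\in\widehat V$, put
\[
f_\xi(x)=\int_Vf(xv)\xi(v)\,dv,\qquad\|f\|_\xi=\int_{N/V}|f_\xi|\le\|f\|_1 .
\]
Since $(fg)_\xi(x)=\int_{N/V}f_\xi(y)g_\xi(y^{-1}x)\,d\dot y$, the seminorm $\|\cdot\|_\xi$ is submultiplicative. Extend it to matrices by summing over the entries. By the Riemann--Lebesgue lemma and dominated convergence, $\xi\mapsto\|f\|_\xi$ belongs to $C_0(\widehat V)$. By Fourier uniqueness on the cosets of $V$, it vanishes identically only if $f=0$.

For an idempotent matrix, this function takes its values in $\{0\}\cup[1,\infty)$. As $\widehat V$ is connected and not compact, the function is zero. So the idempotent is zero, a contradiction.
\end{proof}

\begin{prop}\label{key}
Let $\iota\in M(\Gamma)$ be an idempotent and let $I_0$ be an L-ideal with $\iota\notin I_0$. Then there is a closed subgroup $K$ such that $m_K\notin I_0$ and $\iota$ is not singular to $m_K\delta_g$ for some $g\in\Gamma$.
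\end{prop}

\begin{proof}
Every L-ideal that omits $\iota$ is at distance at least $1$ from $\iota$. By Zorn's lemma, there is therefore an L-ideal $I\supseteq I_0$ that is maximal among those omitting $\iota$. Apply Lemmas \ref{chunk} and \ref{haar} to the part $\iota'$ of $\iota$ that is singular to $I$. We obtain a group $N=N(A)$ and a non-zero $f_0\in L^1(N)^+$ with $f_0\delta_y\le|\iota'|$. In particular, $f_0\notin I$.

First, $I\cap M(N)=\{0\}$. Otherwise $I$ contains a non-zero positive measure with compact support in $N$. After convolving, $I$ contains a non-zero element of $C_c(N)^+$. By translation invariance and solidity it then contains $C_c(N)$, and hence $f_0$.

Since $I$ is solid, it follows that $I$ is contained in
\[
I'=\{\eta:P(\alpha\eta\beta)=0\text{ for all }\alpha,\beta\in M(\Gamma)\}.
\]
A measure $\eta$ belongs to $I'$ exactly when $|\eta|(gSg')=0$ for all $g,g'\in\Gamma$ and all compact $S\subseteq N$. So $I'$ is an L-ideal omitting $\iota$, and $I'=I$ by maximality. For $f,f'\in L^1(N)$ and $\alpha,\beta,\gamma\in M(\Gamma)$, Lemma \ref{comm}(ii) gives
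\[
P(\alpha f'\gamma f\beta)=P(\alpha)f'P(\gamma)fP(\beta)=P(\alpha f'P(\gamma)f\beta).
\]
Thus
\begin{equation}\label{corner}
f'\gamma f\equiv f'P(\gamma)f\pmod I,\qquad\text{and}\qquad f'P(\gamma)f\in L^1(N).
\end{equation}

The closed ideal generated by $I$ and $L^1(N)$ is an L-ideal strictly larger than $I$, so it contains $\iota$. Products are dense in $L^1(N)$, and $\iota+I$ is an idempotent. Hence there is a finite sum with
\[
\iota\equiv\sum_{j=1}^k\alpha_jf_jf_j'\beta_j\pmod I,\qquad f_j,f_j'\in L^1(N),\quad \alpha_j,\beta_j\in M(\Gamma).
\]
Let $v$ be the row $(\alpha_jf_j)$ and $v'$ the column $(f_j'\beta_j)$, so that $vv'\equiv\iota$. Modulo $I$, the matrix $p=v'\iota v$ is idempotent, and it is non-zero because $vpv'\equiv\iota$. By (\ref{corner}), its entries are congruent to elements of $L^1(N)$. Since $L^1(N)\cap I=\{0\}$, we obtain a non-zero idempotent in $\Mat_k(L^1(N))$.

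The group $N$ is MAP because it injects continuously into $\Gamma$. By Lemma \ref{vector}, it has a compact open subgroup $K$. Then $m_K\in L^1(N)$, so $m_K\notin I$. Finally, $f_0$ charges some coset $Kg$, so $\iota$ is not singular to $m_K\delta_{gy}$.
\end{proof}

For a continuous unitary representation $\sigma:K\to U(d)$ of a closed subgroup $K$, write $\sigma m_K$ for the idempotent matrix $\int_K\sigma(k)\delta_k\,dm_K(k)$.

\begin{thm}\label{idem}
Every idempotent $\iota\in M(\Gamma)$ is a finite sum
\[
\iota=\sum_j\alpha_j\,(\sigma_jm_{K_j})\,\beta_j ,
\]
where $\alpha_j$ is a row and $\beta_j$ a column over $M(\Gamma)$, $\sigma_j$ is an irreducible representation of a closed subgroup $K_j$, and $\iota$ is not singular to some translate of $m_{K_j}$.
\end{thm}

\begin{proof}
Let $\mathcal K$ be the set of closed subgroups $K$ such that $\iota$ is not singular to some $m_K\delta_g$. The closed ideal $I_0$ generated by the algebras $L^1(K)$, $K\in\mathcal K$, is an L-ideal. By Proposition \ref{key}, $\iota\in I_0$. By the Peter--Weyl theorem, $I_0$ is the closure of the algebraic ideal generated by the entries of the matrices $\sigma m_K$, $K\in\mathcal K$. Being idempotent, $\iota$ lies in that ideal.
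\end{proof}

The content of the theorem lies in the restriction on the subgroups $K_j$. For example, it extends the following fact from the abelian and central cases \cite{Coh1,Rid} to all idempotents.

\begin{cor}
Let $\iota\in M(\Gamma)$ be an idempotent such that $|\iota|$ vanishes on every coset of every closed subgroup of infinite index. Then $\iota$ is a trigonometric polynomial.
\end{cor}

\begin{proof}
Each $K_j$ is open, so the entries of $\sigma_jm_{K_j}$ are trigonometric polynomials on $\Gamma$. The trigonometric polynomials form an ideal in $M(\Gamma)$.
\end{proof}

\section{Standard homomorphisms}

In this section $F$ and $G$ are arbitrary locally compact groups.

\subsection{The basic representations}

For $h=(u,g)\in U(d)\times G$, put $\tau(h)=u\delta_g\in\Mat_d(M(G))$. Suppose that we are given an open subgroup $F_0$ of finite index in $F$, a closed subgroup $H$ of $U(d)\times G$, a compact normal subgroup $K$ of $H$, and a continuous homomorphism $\theta:F_0\to H/K$. For $x\in F_0$ with $\theta(x)=hK$, put
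\[
\rho_0(x)=\int_K\tau(hk)\,dm_K(k)=\tau(h)\rho_0(e)=\rho_0(e)\tau(h).
\]
This is a representation of $F_0$. In the notation of \cite{Sto,KSSY}, its integrated form is
\[
L^1(F_0)\xrightarrow{\ j_\theta^*\ }M(H/K)\xrightarrow{\ S_K^*\ }M(H)\longrightarrow\Mat_d(M(G)),
\]
where the last map integrates $\tau$. Now choose representatives $y_1=e,y_2,\dots,y_n$ of the left cosets of $F_0$, put $\rho_0=0$ off $F_0$, and induce:
\begin{equation}\label{induced}
\rho(x)=\big(\rho_0(y_i^{-1}xy_j)\big)_{i,j=1}^n\qquad(x\in F).
\end{equation}

\begin{dfn}
A representation of the form (\ref{induced}) is \emph{basic}. A finite block-diagonal sum of basic representations is \emph{standard}, and its integrated form is a \emph{standard homomorphism}.

A representation $\pi$ of $F$ in $M(G)$ is a \emph{direct summand} of a representation $\rho$ in $\Mat_n(M(G))$ if there are a row $a$ and a column $b$ over $M(G)$ such that
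\begin{equation}\label{summand}
\pi(x)a=a\rho(x),\qquad b\pi(x)=\rho(x)b\qquad(x\in F),\qquad\text{and}\qquad ab=\pi(e).
\end{equation}
\end{dfn}

\begin{rem}\label{forms}
1. Condition (\ref{summand}) says that $\pi(e)M(G)$ is a direct summand of $\rho(e)M(G)^n$, as a module for $F$ on the left and $M(G)$ on the right. Replacing $a$ by $\pi(e)a$ and $b$ by $b\pi(e)$, we may assume that $\pi(e)a=a$ and $b\pi(e)=b$. Then $\pi(x)=a\rho(x)b$, $aba=a$, and $ba$ commutes with $\rho(F)$.

\smallskip\noindent
2. Suppose that $F=\Z$ and $\pi$ is a direct summand of a standard representation $\rho$. Let $m$ be a common multiple of the indices of the subgroups $F_0$ that occur in $\rho$. Then $\rho(mn)$ is block diagonal, with blocks of the form $\rho_0(0)(u\delta_g)^n$. Diagonalizing the matrices $u$, we obtain finitely many $z_j\in\T$, $g_j\in G$ and $a_j,b_j\in M(G)$ with
\begin{equation}\label{powers}
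\pi(mn)=\sum_jz_j^n\,a_j\,\delta_{g_j^n}\,b_j\qquad(n\in\Z).
\end{equation}
\end{rem}

\subsection{A criterion and a descent principle}

Fix a representation $\pi$ of $F$ in $M(G)$, and let $C=\sup_x\|\pi(x)\|$. A \emph{pair} consists of a row $a$ and a column $b$ over $M(G)$, of the same length $d$, with $\pi(e)a=a$ and $b\pi(e)=b$. The set
\[
\Lambda(a,b)=\{(x,u,g)\in F\times U(d)\times G:\ \pi(x)a=au\delta_g,\ \ b\pi(x)=u\delta_gb\}
\]
is a subgroup, and it is closed because convolution is separately weak$^*$-continuous. We call the pair \emph{admissible} if the projection of $\Lambda(a,b)$ to $F$ has finite index.

Let $\mathcal C$ be the commutant of $\pi(F)$ in $\pi(e)M(G)\pi(e)$, a Banach algebra with identity $\pi(e)$. Let $\mathcal D$ be the space of all $t\in\pi(e)M(G)\pi(e)$ that commute with $\pi(F_1)$ for some subgroup $F_1$ of finite index. For such $t$, put
\[
E(t)=\frac1{[F:F_1]}\sum_{yF_1\in F/F_1}\pi(y)\,t\,\pi(y^{-1}).
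\]
This does not depend on $F_1$, and $E:\mathcal D\to\mathcal C$ is a $\mathcal C$-bimodule map of norm at most $C^2$.

If $(a,b)$ is admissible, then $ab\in\mathcal D$, and $(ta,b)$ and $(a,bt)$ are admissible for every $t\in\mathcal C$. So the finite sums of elements $E(ab)$, with $(a,b)$ admissible, form a two-sided ideal $\mathcal T$ of $\mathcal C$. The next result is modelled on Higman's criterion for relative projectivity \cite{Hig}.

\begin{prop}\label{criterion}
The following statements are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\pi$ is a direct summand of a standard representation;
\item[\textup{(ii)}] $\pi(e)\in\mathcal T$;
\item[\textup{(iii)}] $\pi(e)$ lies in the norm closure of $\mathcal T$.
\end{itemize}
In particular, \textup{(i)} is unaffected if $F$ is given the discrete topology.
\end{prop}

\begin{proof}
Statements (ii) and (iii) are equivalent because $\pi(e)$ is idempotent. Neither involves the topology of $F$.

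\smallskip\noindent
(i) $\Rightarrow$ (ii): Normalize the row and column in (\ref{summand}) as in Remark \ref{forms}.1, and split them according to the basic blocks. This writes $\pi(e)$ as a sum of products $\tilde a\tilde b$, where $\tilde a=(a_i)_{i=1}^n$ and $\tilde b=(b_i)_{i=1}^n$ intertwine $\pi$ with a representation of the form (\ref{induced}).

Taking $x=e$ gives $a_i=a_i\rho_0(e)$ and $b_i=\rho_0(e)b_i$. Taking $x\in F_0$, with $\theta(x)=hK$, gives $\pi(x)a_1=a_1\tau(h)$ and $b_1\pi(x)=\tau(h)b_1$. So $(a_1,b_1)$ is admissible. Taking $x=y_i$ and $x=y_i^{-1}$ gives $\pi(y_i)a_1=a_i$ and $b_1\pi(y_i^{-1})=b_i$. Hence $\tilde a\tilde b=nE(a_1b_1)\in\mathcal T$.

\smallskip\noindent
(ii) $\Rightarrow$ (i): Let $(a,b)$ be admissible with $a\ne0$, and put $\Lambda=\Lambda(a,b)$. We first show that the projection $q:\Lambda\to F$ is proper. Otherwise there is a net $(x_i,u_i,g_i)$ in $\Lambda$ with $x_i\to x$ and $g_i\to\infty$. Then $\pi(x)a$ is the weak$^*$ limit of $au_i\delta_{g_i}$, which is zero. So $a=\pi(x^{-1})\pi(x)a=0$, a contradiction.

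It follows that $F_0=q(\Lambda)$ is closed and of finite index, hence open. Also $q:\Lambda\to F_0$ is a quotient map, and $K=\{h:(e,h)\in\Lambda\}$ is compact. Let $H$ be the closure of the projection of $\Lambda$ to $U(d)\times G$. Then $K$ is normal in $H$, and $\theta(x)=hK$, for $(x,h)\in\Lambda$, defines a continuous homomorphism $F_0\to H/K$. Let $\rho_0$ and $\rho$ be the associated representations.

Averaging the relations defining $\Lambda$ over $K$ gives $\pi(x)a=a\rho_0(x)$ and $b\pi(x)=\rho_0(x)b$ for $x\in F_0$. Let $\tilde a$ be the row $(\pi(y_i)a)_i$ and $\tilde b$ the column $\frac1n(b\pi(y_i^{-1}))_i$. For $x\in F$ and each $j$, there is exactly one $i$ with $y_i^{-1}xy_j\in F_0$, and then
\[
\pi(y_i)a\,\rho_0(y_i^{-1}xy_j)=\pi(x)\pi(y_j)a,\qquad
\rho_0(y_i^{-1}xy_j)\,b\pi(y_j^{-1})=b\pi(y_i^{-1})\pi(x).
\]
Thus $\tilde a\rho(x)=\pi(x)\tilde a$ and $\rho(x)\tilde b=\tilde b\pi(x)$, while $\tilde a\tilde b=E(ab)$. Do this for each term of an expression $\pi(e)=\sum_jE(a_jb_j)$, and take the direct sum.
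\end{proof}

\begin{prop}\label{descent}
Let $G\to\Gamma$ be a continuous injective homomorphism of locally compact groups, and let $\pi$ be a representation of $F$ in $M(G)$. Suppose that $\pi$, regarded as a representation of the discrete group $F$ in $M(\Gamma)$, is a direct summand of a standard representation. Then $\pi$ is a direct summand of a standard representation of $F$ over $M(G)$.
\end{prop}

\begin{proof}
By Proposition \ref{criterion}, $\pi(e)=P(\pi(e))$ is a finite sum of terms $P(E(ab))$, with $(a,b)$ an admissible pair over $M(\Gamma)$. It suffices to show that each term lies in the closure of $\mathcal T$, where $\mathcal T$ is formed in $M(G)$.

For $c\in\Gamma$, put $a_c=P(a\delta_{c^{-1}})$ and $b_c=P(\delta_cb)$. By Lemma \ref{P}(i), $(a_c,b_c)$ is a pair over $M(G)$, and
\begin{align}
a_{h^{-1}c}&=a_c\delta_h,& b_{hc}&=\delta_hb_c&&(h\in G),\label{d1}\\
\pi(x)a_c&=a_{cg^{-1}}u,& b_c\pi(x)&=ub_{cg}&&((x,u,g)\in\Lambda(a,b)).\label{d2}
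\end{align}
The group $\Lambda(a,b)$ acts on the right cosets of $G$ by $Gc\mapsto Gcg^{-1}$. By (\ref{d1}) and Lemma \ref{P}(ii), $\|a_c\|$ is a summable function of the coset $Gc$. By (\ref{d2}), $\|a_c\|\le Cd^2\|a_{cg^{-1}}\|$. So the orbit of $Gc$ is finite whenever $a_c\ne0$, and its stabilizer then has finite index in $\Lambda(a,b)$.

For $(x,u,g)$ in this stabilizer, $h=cgc^{-1}$ belongs to $G$, and (\ref{d1}) and (\ref{d2}) show that $(x,u,h)\in\Lambda(a_c,b_c)$. Thus $(a_c,b_c)$ is admissible. By Lemma \ref{P} and the boundedness of $E$,
\[
P(E(ab))=E(P(ab))=\sum_{Gc}E(a_cb_c),
\]
a norm-convergent series of elements of $\mathcal T$.
\end{proof}

\section{The main theorem and some corollaries}

We begin with compact groups. As in Cohen's proof, we encode the representation as an idempotent measure on $F\times G$.

\begin{prop}\label{compact}
If $F$ and $G$ are compact, then every representation $\pi$ of $F$ in $M(G)$ satisfies $\pi(e)\in\mathcal T$.
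\end{prop}

\begin{proof}
On bounded subsets of $M(G)$, weak$^*$ convergence is convergence of Fourier coefficients, so convolution is jointly weak$^*$-continuous there. All the integrands below are therefore weak$^*$-continuous. The measure
\[
\iota=\int_F\delta_x\otimes\pi(x)\,dm_F(x)\in M(F\times G)
\]
is idempotent, and the image of $|\iota|$ in $F$ is at most $Cm_F$. Write $\iota$ as in Theorem \ref{idem}, and consider one term $\alpha(\sigma m_L)\beta$. Since $|\iota|$ charges a coset of $L$, the projection $F_0$ of $L$ to $F$ has positive measure. Hence $F_0$ is open and of finite index.

Define a linear map $\Phi:M(F\times G)\to M(G)$ by
\[
\Phi(\gamma)=\int_{F\times G}\int_F\pi(x)\,\delta_g\,\pi(y^{-1}x^{-1})\,dm_F(x)\,d\gamma(y,g).
\]
Then $\Phi(\iota)=\iint\pi(x)\pi(y)\pi(y^{-1}x^{-1})\,dm_F(x)\,dm_F(y)=\pi(e)$. So it suffices to show that $\Phi(\alpha(\sigma m_L)\beta)\in\mathcal T$. Writing $\lambda=(y,g)$, put
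\begin{align*}
a^0&=\int\pi(y^{-1})\delta_g\,d\alpha(\lambda),&
a&=\int_L\pi(y)\,a^0\,\sigma(\lambda)^{-1}\delta_{g^{-1}}\,dm_L(\lambda),\\
b^0&=\int\delta_g\pi(y^{-1})\,d\beta(\lambda),&
b&=\int_L\sigma(\lambda)\delta_g\,b^0\,\pi(y^{-1})\,dm_L(\lambda).
\end{align*}
Then $(a,b)$ is a pair. By invariance of $m_L$, we have $(y,\sigma(\lambda),g)\in\Lambda(a,b)$ for every $\lambda\in L$, so the pair is admissible.

Expand the convolution $\alpha(\sigma m_L)\beta$ in the definition of $\Phi$, and substitute $xy_1^{-1}$ for $x$, where $(y_1,g_1)$ is the variable of $\alpha$. This gives
\begin{equation}\label{phi}
\Phi(\alpha(\sigma m_L)\beta)=\int_F\pi(x)\,a^0b\,\pi(x^{-1})\,dm_F(x).
\end{equation}
The image of $m_L$ in $F$ is $m_{F_0}$, and $b\pi(y^{-1})=\sigma(\lambda)^{-1}\delta_{g^{-1}}b$ for $\lambda\in L$. Therefore
\[
\int_{F_0}\pi(y)\,a^0b\,\pi(y^{-1})\,dm_{F_0}(y)=ab .
\]
Summing over the cosets of $F_0$ shows that (\ref{phi}) equals $E(ab)$.
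\end{proof}

\begin{thm}\label{main}
Let $F$ be a locally compact group and $G$ a locally compact MAP group. For a map $\vp:L^1(F)\to M(G)$, the following statements are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\vp$ is a bounded homomorphism;
\item[\textup{(ii)}] $\vp$ is the integrated form of a direct summand of a standard representation;
\item[\textup{(iii)}] there are a standard homomorphism $\psi:L^1(F)\to\Mat_n(M(G))$, a row $a$ and a column $b$ over $M(G)$ such that $aba=a$, $ba$ commutes with the range of $\psi$, and
\[
\vp(f)=a\,\psi(f)\,b\qquad(f\in L^1(F)).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $\pi$ be the representation with integrated form $\vp$. Since $G$ injects continuously into a compact group, Proposition \ref{descent} lets us assume that $G$ is compact and $F$ is discrete.

Let $\omega$ be an irreducible unitary representation of $G$. On the range of the idempotent $\omega(\pi(e))$, the map $x\mapsto\omega(\pi(x))$ is a bounded finite-dimensional representation of $F$, hence similar to a unitary one. So this map extends continuously to the Bohr compactification $\bar F$ of $F$. The set $\pi(F)$ is bounded, and on bounded sets weak$^*$ convergence is convergence of Fourier coefficients. Hence $\pi$ extends to a representation $\bar\pi$ of $\bar F$ in $M(G)$.

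By Proposition \ref{compact}, $\pi(e)=\sum_jE(a_jb_j)$, where each pair is admissible for $\bar\pi$. The projection of $\Lambda(a_j,b_j)$ to $\bar F$ is compact and of finite index, hence open, and the image of $F$ meets each of its cosets. So the pair is also admissible for $\pi$, and $E(a_jb_j)$ is the same for $\pi$ as for $\bar\pi$. Proposition \ref{criterion} now gives (ii).

\smallskip\noindent
(ii) $\Rightarrow$ (iii): Integrate the relations in Remark \ref{forms}.1.

\smallskip\noindent
(iii) $\Rightarrow$ (i): $\vp(f)\vp(f')=a\psi(f)\,ba\,\psi(f')b=aba\,\psi(ff')b=\vp(ff')$.
\end{proof}

\begin{rem}
Apply a unitary representation $\omega$ of $G$ to (\ref{summand}). The resulting representation of $F$, on the range of $\omega(\pi(e))$, embeds in a finite direct sum of induced representations. Each is induced from the action of a group $F_0$ on the $K$-fixed vectors in $\C^d\otimes\omega$, and the data $(F_0,H,K,\theta)$ do not depend on $\omega$. For abelian groups and characters $\omega$, this expresses the piecewise affine nature of Cohen's dual map.
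\end{rem}

For abelian groups, the next corollary goes back to Beurling and Helson \cite{BH} and Cohen \cite{Coh2}; see also \cite{Sch}.

\begin{cor}
Let $G$ be MAP and let $\mu\in M(G)$ be invertible. Then $\sup_{n\in\Z}\|\mu^n\|<\infty$ if and only if there are $m\ge1$ and finitely many $z_j\in\T$, $g_j\in G$ and $a_j,b_j\in M(G)$ such that
\[
\mu^{mn}=\sum_jz_j^n\,a_j\,\delta_{g_j^n}\,b_j\qquad(n\in\Z).
\]
\end{cor}

\begin{proof}
Sufficiency is clear. For necessity, apply Theorem \ref{main} and Remark \ref{forms}.2 to $\pi(n)=\mu^n$.
\end{proof}

\begin{cor}
Let $F$ be a compact connected Lie group with simple Lie algebra $\mathfrak f$, and let $G$ be a compact Lie group whose Lie algebra $\mathfrak g$ contains no copy of $\mathfrak f$. Then every bounded homomorphism $L^1(F)\to M(G)$ has finite rank.
\end{cor}

\begin{proof}
In a basic representation we have $F_0=F$, and $\{(x,h):\theta(x)=hK\}$ is a compact Lie group mapping onto $F$. Its Lie algebra has an ideal that maps isomorphically onto $\mathfrak f$, and this ideal must map to zero in $\mathfrak g$. So every $\theta(x)$ has a representative in $U(d)\times\{e\}$, and $\rho(F)\subseteq\Mat_d(\C)\rho(e)$. Hence standard homomorphisms have finite rank, and Theorem \ref{main} applies.
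\end{proof}

\section{Homomorphisms that are not summands of standard ones}

Our examples use the cut-off construction of idempotents in crossed products, as in Rieffel's projections \cite{Rie}. Idempotents in the group algebra of the $ax+b$ group were constructed by Eymard and Terp \cite{ET}. We spread such an idempotent along the cosets of a cyclic group to obtain a representation.

For a function $h$ on $\R$, write $h_t=h(\,\cdot+t)$. Fix a real function $c\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}c_m^2=1$. Note that $cc_r=0$ when $|r|\ge2$.

\begin{lem}\label{cutoff}
Let $D$ be $\R$, or a subgroup of $\R$ containing $\Z$ with the discrete topology. Let $t\mapsto s_t$ be a continuous homomorphism $D\to G$. Let $h\mapsto[h]$ be a linear map $C_c^\infty(\R)\to M(G)$ such that
\begin{itemize}
\item[\textup{(a)}] $[h][h']=[hh']$ when $h$ and $h'$ are supported in $[-3,3]$;
\item[\textup{(b)}] $\delta_{s_t}[h]=[h_t]\delta_{s_t}$ for $t\in D$;
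\item[\textup{(c)}] $r\mapsto[cc_r]$ is norm-continuous on $\R$.
\end{itemize}
Then $\pi(x)=\sum_{r\in x}[cc_r]\,\delta_{s_r}$, where $x\in D/\Z$ is viewed as a coset, defines a representation of $D/\Z$ in $M(G)$.
\end{lem}

\begin{proof}
The sum has at most four non-zero terms, so $\pi$ is bounded and weak$^*$-continuous by (c). By (a) and (b),
\[
\pi(x)\pi(y)=\sum_{r\in x,\ r'\in y}[c\,c_r^2\,c_{r+r'}]\,\delta_{s_{r+r'}}
=\sum_{t\in x+y}\Big[c\,c_t\sum_{r\in x}c_r^2\Big]\delta_{s_t}=\pi(x+y).\qedhere
\]
\end{proof}

\begin{thm}\label{exotic}
Let $G$ be a Lie group such that $\ad X$ has an eigenvalue off the imaginary axis for some $X$ in its Lie algebra. Then there is a bounded homomorphism $\vp:L^1(\T)\to M(G)$, also bounded below, whose representation is not a direct summand of a standard one. When $G$ is the $ax+b$ group, $\vp$ takes its values in $L^1(G)$.
\end{thm}

\begin{proof}
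Rescale $X$ so that the largest real part of an eigenvalue of $\ad X$ is $1$. Let $Y$ be an eigenvector for such an eigenvalue, chosen real if the eigenvalue is real. Then $[X,[Y,\bar Y]]=2[Y,\bar Y]$, so $[Y,\bar Y]=0$. The real and imaginary parts of $Y$ thus span an abelian subalgebra $V$, of dimension $1$ or $2$. For a suitable Euclidean norm, $e^{t\ad X}$ acts on $V$ as $e^t$ times a rotation.

The corresponding simply connected group $G_1=V\rtimes\{s_t:t\in\R\}$ has trivial centre. Its natural homomorphism into $G$ has a discrete, hence central, kernel, and so is injective.

For $h\in C_c^\infty(\R)$, let $[h]\in L^1(V)$ be the Schwartz function with Fourier transform $\xi\mapsto h(\log|\xi|)$. Conditions (a)--(c) hold, both in $M(G_1)$ and in $M(G)$. So Lemma \ref{cutoff} gives a representation $\pi$ of $\R/\Z\cong\T$, with integrated form
\[
\vp(f)=\int_\R f(r+\Z)\,[cc_r]\,\delta_{s_r}\,dr\in L^1(G_1).
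\]
The restriction of $\pi(0)$ to $V$ is $[c^2]\ne0$. With $C=\sup_x\|\pi(x)\|$, it follows that $1\le\|\pi(0)\|\le C\|\pi(x)\|$ for all $x$. The measures $[cc_r]\delta_{s_r}$ live on distinct cosets of $V$, so
\[
\|\vp(f)\|=\int_{\R/\Z}|f(x)|\,\|\pi(x)\|\,dx\ge\|f\|_1/C .
\]

Suppose that $\pi$ is a direct summand of a standard representation over $M(G)$. By Proposition \ref{descent}, it is then a direct summand of a standard representation $\rho$ of $\T$ over $M(G_1)$. In each basic block, $F_0=\T$, and the inverse image of $\theta(\T)$ in $H$ is a compact subgroup of $U(d)\times G_1$. As $G_1$ has no non-trivial compact subgroup, this inverse image lies in $U(d)\times\{e\}$. Hence $\rho$ takes its values in the scalar matrices, and $\vp$ has finite rank. This is a contradiction.
\end{proof}

\begin{cor}
Let $G$ be a connected semisimple Lie group. The equivalence in Theorem \ref{main} holds for all $F$ if and only if $G$ is compact.
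\end{cor}

\begin{proof}
If $G$ is not compact, the Iwasawa decomposition supplies an $X$ for which $\ad X$ has a non-zero real eigenvalue.
\end{proof}

Groups with small invariant neighbourhoods (SIN groups) are another natural class containing the compact and the abelian groups. Theorem \ref{main} does not extend to them.

\begin{ex}
Let $\alpha$ be irrational, and give $D=\Z+\alpha\Z\subseteq\R$ the discrete topology. Let $G=(\T\times\Z)\rtimes\{s_t:t\in D\}$, where
\[
s_t(z,k)s_t^{-1}=(ze^{2\pi ikt/10},k).
\]
The circle is open and central, so $G$ is a two-step nilpotent SIN group. Put
\[
[h]=\sum_{k\in\Z}\hat h(k)\,(\bar z\cdot m_\T)\otimes\delta_k,\qquad
\hat h(k)=\frac1{10}\int_\R h(t)e^{-2\pi ikt/10}\,dt .
\]
The numbers $\hat h(k)$ are the Fourier coefficients of the $10$-periodization of $h$, and (a)--(c) follow. Lemma \ref{cutoff} gives a non-zero representation $\pi$ of $\Z\cong D/\Z$. If $\kappa:G\to D$ is the quotient map, then $\pi(n)$ is carried by
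\[
\kappa^{-1}\{r\in n\alpha+\Z:|r|<2\}.
\]

Suppose that $\pi$ is a direct summand of a standard representation, so that (\ref{powers}) holds. The norms $\|\pi(mn)\|$ are bounded away from zero. Approximate the $a_j$ and $b_j$ by measures carried by finitely many cosets of $\ker\kappa$. We obtain a finite set $S\subseteq D$ such that each $|\pi(mn)|$ charges $\kappa^{-1}(n\kappa(g_j)+t)$ for some $j$ and some $t\in S$.

One choice of $j$ and $t$ serves for infinitely many $n$. The inequality $|n\kappa(g_j)+t|<2$ then forces $\kappa(g_j)=0$. So $t\in mn\alpha+\Z$ for infinitely many $n$, which is impossible because $\alpha$ is irrational.
\end{ex}

\begin{rem}
We have not solved the homomorphism problem for arbitrary $G$. The examples above show that a solution would need building blocks beyond the standard ones. We do not know whether Theorem \ref{main} holds for the real Heisenberg group or for the motion group of the plane. Nor do we classify the idempotents $ba$ in Theorem \ref{main}(iii): when $F$ is trivial, every idempotent of $M(G)$ occurs.
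\end{rem}

\end{document}
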